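\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Small lattice polytopes with distinct pair-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope in $\R^n$ has \emph{distinct pair-sums} (it is \emph{dps}) if its lattice points form a Sidon set. It then has at most $2^n$ lattice points, and it is called \emph{maximal} if it has exactly that many. Choi, Lam and Reznick asked how small a maximal dps polytope can be. For the least dilation $s_n$ of the standard simplex that contains one, their lower bound is linear and their upper bound is doubly exponential.

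We prove that $s_n=O(n\log n)$, so that $s_n=n^{1+o(1)}$. We also prove that the least volume of a maximal dps polytope is exponential in $n$: it lies between $\frac12(4/3)^n$ and $2^{n+8}$.

Finally, we show that for every $n\ge 3$ some dps $n$-polytope is contained in no maximal one. This was known for $n=3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

A \emph{lattice polytope} in $\R^n$ is the convex hull of finitely many points of $\Z^n$. If it lies in the nonnegative orthant, its \emph{size} is the largest sum of coordinates of a point in it. That is, the size is the least $s$ such that the polytope is contained in $s\cdot\conv\{0,e_1,\dots,e_n\}$. (This is the terminology of~\cite{CLR}. In~\cite{6points,enumeration} the same word denotes the number of lattice points.) Volumes are Euclidean, so the unit cube has volume one.

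A subset $A$ of an abelian group is a \emph{Sidon set} if $a_1+a_2=a_3+a_4$, with all $a_i\in A$, implies that $\{a_1,a_2\}=\{a_3,a_4\}$ as multisets. The following notion was introduced by Choi, Lam and Reznick~\cite{CLR}.

\begin{definition*}
A lattice polytope $P\subset\R^n$ has \emph{distinct pair-sums}, or is \emph{dps}, if $P\cap\Z^n$ is a Sidon set. A dps polytope in $\R^n$ is called \emph{maximal} if it has $2^n$ lattice points.
\end{definition*}

In~\cite{CLR} it is shown that no dps polytope has more than $2^n$ lattice points and that maximal ones exist for every $n$. The motivation comes from sums of squares. A maximal dps polytope of size $s$ yields a polynomial of degree $2s$ that is a sum of $2^n$ squares in essentially only one way. Three questions are left open in that paper:

\begin{enumerate}
\item How does the minimum size $s_n$ of a maximal dps polytope in $\R^n$ grow?
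\item What is the minimum volume $V_n$ of a maximal dps polytope in $\R^n$?
\item Is every dps polytope contained in a maximal one?
\end{enumerate}

For the first question,~\cite{CLR} gives $s_2=3$, $s_3=5$ and $s_n\ge n$, while the upper bound that comes from the construction there is doubly exponential. The other two reappear in a list of questions of Reznick recorded in~\cite{6points}. Blanco and Santos answered that list in dimension three, using their computer enumeration of lattice $3$-polytopes with few lattice points~\cite{enumeration}. We are not aware of further progress on these three questions in general dimension.
\smallskip

Our main result is that the linear lower bound for $s_n$ is correct up to a logarithmic factor.

\begin{theorem}[See Section~\ref{sec:main}]
\label{thm:size}
There is an absolute constant $C$ such that, for every $n\ge2$,
\[
n\le s_n\le C\,n\log_2 n .
\]
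In particular, $s_n=n^{1+o(1)}$.
\end{theorem}

The proof gives $C=2^{57}$, which we have not tried to optimize. For the volume we have the following two bounds. The upper one comes from an explicit polytope.

\begin{theorem}[See Section~\ref{sec:volume}]
\label{thm:volume}
For every $n\ge 2$,
\[
\frac12\left(\frac43\right)^n< V_n< 2^{n+8}.
\]
In particular, $\log V_n=\Theta(n)$.
\end{theorem}

These two theorems determine the orders of $\log s_n$ and $\log V_n$, but not the numbers themselves. We do not know whether the factor $\log n$ in Theorem~\ref{thm:size} can be removed, or whether either base in Theorem~\ref{thm:volume} is optimal.
\smallskip

The answer to the third question is negative in every dimension $n\ge3$. Call a dps $n$-polytope in $\R^n$ \emph{saturated} if no other dps polytope in $\R^n$ contains it. Maximal dps polytopes are saturated, and the question asks for the converse.

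\begin{theorem}[See Section~\ref{sec:saturated}]
\label{thm:saturated}
For every $n\ge3$ there is a saturated dps $n$-polytope with at most $7\cdot 2^{n-3}$ lattice points.
\end{theorem}

The case $n=3$ is due to Blanco and Santos~\cite{enumeration}, and it is the base of our induction.
\smallskip

Theorem~\ref{thm:size} has the following consequence for the problem that motivated~\cite{CLR}.

\begin{corollary}[See Section~\ref{sec:sos}]
\label{coro:sos}
For every $n\ge2$ there is a real polynomial in $n$ variables, of degree $O(n\log n)$, that is the sum of the squares of $2^n$ distinct monomials and has no other representation as a sum of squares of real polynomials, up to orthogonal transformations. In particular, it is not a sum of fewer than $2^n$ squares.
\end{corollary}

The paper is organized as follows. Section~\ref{sec:prelim} contains two elementary lemmas and the triangle from which our constructions start. Section~\ref{sec:volume} proves Theorem~\ref{thm:volume}.

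Section~\ref{sec:main} proves Theorem~\ref{thm:size}. The construction in~\cite{CLR} places a dps polytope and a unimodular image of it in consecutive lattice hyperplanes. It gains one dimension per step, and each step raises the coordinates to a power. We keep the idea of stacking unimodular images, with two changes:

\begin{itemize}
\item We place one image over each vertex of a large cube, so that each step doubles the dimension and only $\log_2 n$ steps are needed. The images are obtained by random shears and translations with bounded entries. For this to give a Sidon set, half of the coordinates must separate the lattice points as an error-correcting code does (Section~\ref{sec:separated}).

\item We recover this separation in the doubled dimension by duplicating those coordinates, and we never shear them (Section~\ref{sec:doubling}). Their range therefore grows only by an additive constant per step, which accounts for the logarithm (Section~\ref{sec:bound}).
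\end{itemize}

Section~\ref{sec:saturated} proves Theorem~\ref{thm:saturated}, and Section~\ref{sec:sos} derives Corollary~\ref{coro:sos}.

\section{Lattice-convex Sidon sets}
\label{sec:prelim}

A finite set $A\subset\Z^n$ is \emph{lattice-convex} if $A=\conv(A)\cap\Z^n$. Thus, the sets of lattice points of dps polytopes are exactly the lattice-convex Sidon sets. We call them \emph{dps sets}, and we transfer to them the words \emph{maximal} and \emph{size}. Both lattice-convexity and the Sidon property are preserved by affine automorphisms of $\Z^n$ and by intersection with affine subspaces.

\begin{lemma}[\cite{CLR}]
\label{lemma:parity}
The points of a dps set $A\subset\Z^n$ are pairwise incongruent modulo $2$. Hence $|A|\le 2^n$, and a maximal dps set meets every class of $\Z^n/2\Z^n$. In particular, $s_n\ge n$.
\end{lemma}

\begin{proof}
If $a\ne b$ are congruent points of $A$, then $c=(a+b)/2$ is in $A$ and $a+b=c+c$, which contradicts the Sidon property. For the last claim, a maximal dps set has a point with all coordinates odd. In the nonnegative orthant, such a point has coordinate sum at least $n$.
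\end{proof}

\begin{lemma}
\label{lemma:cube}
For each $x\in\{0,1\}^m$ let $A_x\subset\Z^k$ be lattice-convex. Then
\[
A:=\bigcup_{x\in\{0,1\}^m}\{x\}\times A_x\subset\Z^{m+k}
\]
is lattice-convex.
\end{lemma}

\begin{proof}
A lattice point $(x,y)$ of $\conv(A)$ projects to a lattice point $x$ of $[0,1]^m$, which is a vertex of the cube. Hence a convex combination of points of $A$ that gives $(x,y)$ only involves points of $\{x\}\times A_x$. So $y\in\conv(A_x)\cap\Z^k=A_x$.
\end{proof}

\begin{example}
\label{ex:triangle}
\rm
Let
\[
T:=\{(0,0),\ (4,1),\ (5,1),\ (7,2)\}.
\]
Its convex hull is a triangle of area $3/2$ with primitive edges and with barycenter $(4,1)$. By Pick's formula, $T$ is lattice-convex. The first coordinates $0,4,5,7$ are distinct and form a Sidon set in $\Z$, since their pair-sums are
\[
0,\ 4,\ 5,\ 7,\ 8,\ 9,\ 10,\ 11,\ 12,\ 14.
\]
Thus $T$ is a maximal dps set, of size $9$.
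\end{example}

\section{The volume of maximal dps polytopes}
\label{sec:volume}

The lower bound rests on the following covering property. Its proof is the digit expansion argument from the theory of self-affine tiles; see for example~\cite{LagariasWang}.

\begin{lemma}
\label{lemma:cover}
Let $A\subset\Z^n$ be a finite set that meets every class modulo $2$, and let $P=\conv(A)$. Then $P+\Z^n=\R^n$.
\end{lemma}

\begin{proof}
Every $y\in\Z^n$ is of the form $a+2y'$ with $a\in A$ and $y'\in\Z^n$. Iterating this $k$ times gives
\[
y=a_0+2a_1+\dots+2^{k-1}a_{k-1}+2^kz,\qquad a_i\in A,\quad z\in\Z^n.
\]
By convexity, $2^{-k}y\in(1-2^{-k})P+\Z^n$.

Given $r\in\R^n$, choose $y_k\in\Z^n$ with $2^{-k}y_k\to r$, and write
\[
2^{-k}y_k=(1-2^{-k})p_k+z_k,\qquad p_k\in P,\quad z_k\in\Z^n.
\]
Both sequences $p_k$ and $z_k$ are bounded. Along a subsequence, $z_k$ is constant and $p_k$ converges to a point of $P$. Hence $r\in P+\Z^n$.
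\end{proof}

\begin{proposition}
\label{prop:lower}
Every maximal dps polytope $P\subset\R^n$ satisfies
\[
\vol(P)\ge\frac{2^{n-1}(2^n+1)}{3^n}.
\]
\end{proposition}

\begin{proof}
Let $A=P\cap\Z^n$. Since $A$ is a Sidon set, $|A+A|=2^{n-1}(2^n+1)$. By Lemmas~\ref{lemma:parity} and~\ref{lemma:cover}, for each $r\in\R^n$ there is a point $p\in P\cap(r+\Z^n)$. Then $p+A+A$ is contained in $3P\cap(r+\Z^n)$. Therefore
\[
3^n\vol(P)=\vol(3P)=\int_{[0,1)^n}\bigl|3P\cap(r+\Z^n)\bigr|\,dr\ \ge\ |A+A|.\qedhere
\]
\end{proof}

For the upper bound we adapt the construction of Sidon sets from a parabola modulo a prime, due to Erd\H{o}s and Tur\'an~\cite{ErdosTuran}. Let $n\ge2$. By Bertrand's postulate there is a prime $p$ with $2^{n+1}<p<2^{n+2}$. Write $[m]\in\{0,\dots,p-1\}$ for the residue of an integer $m$ modulo $p$. For $x\in\{0,1\}^{n-2}$ let
\[
k(x):=8\sum_{i=1}^{n-2}2^{i-1}x_i ,
\]
and define
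\[
B_n:=\Bigl\{\bigl(x,\ \xi,\ \eta+[2k(x)]\,\xi+[k(x)^2]\bigr)\ :\ x\in\{0,1\}^{n-2},\ (\xi,\eta)\in T\Bigr\}\subset\Z^n.
\]

\begin{proposition}
\label{prop:upper}
The set $B_n$ is a maximal dps set, and $\vol(\conv(B_n))<2^{n+8}$.
\end{proposition}

\begin{proof}
For each $x$, the points of $B_n$ over $x$ are the image of $T$ under an affine automorphism of $\Z^2$. So $|B_n|=2^n$, and $B_n$ is lattice-convex by Lemma~\ref{lemma:cube}.

Consider the linear functional $w:=k(x)+\xi$. On $B_n$ it takes values in $\{0,\dots,2^{n+1}-1\}$. It determines the point, since $\xi$ is the residue of $w$ modulo $8$, the remaining binary digits of $w$ give $x$, and $\eta$ is a function of $\xi$ on $T$. As $p>2^{n+1}$, the class of $w$ modulo $p$ already determines the point. The last coordinate of a point of $B_n$ is congruent to
\[
w^2+(\eta-\xi^2)\pmod p .
\]

Suppose that $a_1+a_2=a_3+a_4$ in $B_n$, and let $\xi_i,\eta_i,w_i$ correspond to $a_i$. By Example~\ref{ex:triangle} we have $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$, so the terms $\eta_i-\xi_i^2$ contribute equally to both sides. Hence
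\[
w_1+w_2=w_3+w_4\qquad\text{and}\qquad w_1^2+w_2^2\equiv w_3^2+w_4^2\pmod p .
\]
Since $p$ is odd, the polynomials $(X-w_1)(X-w_2)$ and $(X-w_3)(X-w_4)$ agree modulo $p$. They have the same roots, so $\{a_1,a_2\}=\{a_3,a_4\}$.

Finally, $B_n$ lies in the box $[0,1]^{n-2}\times[0,7]\times[0,8p]$, of volume $56p<2^{n+8}$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together prove Theorem~\ref{thm:volume}.

\section{Proof of Theorem~\protect{\ref{thm:size}}}
\label{sec:main}

Throughout this section we set $N:=2^{28}$, and $\circ$ denotes the coordinatewise product of vectors.

\subsection{Well-separated sets}
\label{sec:separated}

For a point $a\in\Z^{g}\times\Z^{g}$ we denote its two halves by $u(a)$ and $v(a)$.

\begin{definition}
A maximal dps set $A\subset\Z^g\times\Z^g$ is \emph{well-separated} if, for all distinct $a,b\in A$, the vectors $u(a)$ and $u(b)$ differ in at least $g/2$ coordinates.
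\end{definition}

For example, $T$ is well-separated, with $g=1$. The next lemma provides the translations $t$ and the shears $c$ for our construction. It is proved by a union bound, in the manner of the Gilbert--Varshamov bound for codes.

\begin{lemma}
\label{lemma:random}
Let $A\subset\Z^g\times\Z^g$ be well-separated. There are maps
\[
t,\,c:\{0,1\}^{2g}\to\{0,\dots,N-1\}^g
\]
with the following properties. In them, $x,y,x_i$ range over $\{0,1\}^{2g}$ and $a,b,a_i$ range over $A$.
\begin{enumerate}
\item If $x\neq y$, then at least $g/2$ entries of
\[
\bigl(u(a)+t(x)\bigr)-\bigl(u(b)+t(y)\bigr)
\]
have absolute value $2$ or more.
\label{item:far}

\item If $\{x_1,x_2\}\neq\{x_3,x_4\}$ as multisets, then
\[
\sum_{i=1,2}\bigl(u(a_i)+t(x_i)\bigr)\ \neq\ \sum_{i=3,4}\bigl(u(a_i)+t(x_i)\bigr).
\]
\label{item:sums}

\item If $x\neq y$ and $a_1\neq a_3$, then
\[
\bigl(c(x)-c(y)\bigr)\circ\bigl(u(a_1)-u(a_3)\bigr)\ \neq\ v(a_3)+v(a_4)-v(a_1)-v(a_2).
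\]
\label{item:shear}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all entries of all the vectors $t(x)$ and $c(x)$ independently and uniformly in $\{0,\dots,N-1\}$. Both $A$ and $\{0,1\}^{2g}$ have $4^g$ elements. We bound the probability that each property fails.

\begin{itemize}
\item For~(\ref{item:far}), fix $x\ne y$ and $a,b$, and condition on $t(y)$. The $g$ entries of the vector in question are independent, and each lies in $\{-1,0,1\}$ with probability at most $3/N<2^{-26}$. Summing over subsets of the entries, the probability that more than half of them do so is at most $2^g(2^{-26})^{g/2}=2^{-12g}$. There are at most $2^{8g}$ choices of $(x,y,a,b)$, so~(\ref{item:far}) fails with probability at most $2^{-4g}$.

\item For~(\ref{item:sums}), fix the $x_i$ and the $a_i$. Some $x$ occurs with different multiplicities in the two multisets. Once all other values of $t$ are given, at most one value of $t(x)$ produces equality. So equality has probability at most $N^{-g}=2^{-28g}$. There are at most $2^{16g}$ choices of the $x_i$ and $a_i$, so~(\ref{item:sums}) fails with probability at most $2^{-12g}$.

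\item For~(\ref{item:shear}), fix $x\ne y$ and the $a_i$, and condition on $c(y)$. Since $A$ is well-separated, $u(a_1)-u(a_3)$ has at least $g/2$ nonzero entries. In each of these positions, at most one value of the entry of $c(x)$ produces equality. So equality has probability at most $N^{-g/2}=2^{-14g}$. There are at most $2^{12g}$ choices of $x$, $y$ and the $a_i$, so~(\ref{item:shear}) fails with probability at most $2^{-2g}$.
\end{itemize}
The three bounds add up to less than one.
\end{proof}

\subsection{Doubling the dimension}
\label{sec:doubling}

Let $A\subset\Z^g\times\Z^g$ be well-separated, and let $t$ and $c$ be as in Lemma~\ref{lemma:random}. For $x=(x',x'')\in\{0,1\}^g\times\{0,1\}^g$ and $a=(u,v)\in A$ define
\begin{equation}
\label{eq:phi}
\Phi(x,a):=\bigl(\,u+t(x),\ \ u+t(x)+x'\,;\ \ v+c(x)\circ u,\ \ x''\,\bigr)\in\Z^{2g}\times\Z^{2g}.
\end{equation}
We refer to the four entries in~\eqref{eq:phi}, each a vector in $\Z^g$, as \emph{blocks}. The first two blocks form the $u$-half of the new point and the last two form its $v$-half.

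\begin{proposition}
\label{prop:doubling}
The set
\[
A':=\bigl\{\Phi(x,a)\ :\ x\in\{0,1\}^{2g},\ a\in A\bigr\}\subset\Z^{2g}\times\Z^{2g}
\]
is a well-separated maximal dps set.
\end{proposition}

\begin{proof}
We check the required properties one at a time.

\begin{itemize}
\item \emph{$A'$ is lattice-convex and has $2^{4g}$ points.}
Apply the automorphism $(y_1,y_2;y_3,y_4)\mapsto(y_2-y_1,y_4,y_1,y_3)$ of $\Z^{4g}$. It sends $A'$ to $\bigcup_x\{x\}\times A_x$, where $A_x$ is the image of $A$ under
\[
(u,v)\mapsto\bigl(u+t(x),\ v+c(x)\circ u\bigr).
\]
This map is an affine automorphism of $\Z^{2g}$. So each $A_x$ is lattice-convex with $2^{2g}$ points, and Lemma~\ref{lemma:cube} applies.

\item \emph{$A'$ is a Sidon set.}
Suppose that
\[
\Phi(x_1,a_1)+\Phi(x_2,a_2)=\Phi(x_3,a_3)+\Phi(x_4,a_4),
\]
and write $a_i=(u_i,v_i)$. The first block and Lemma~\ref{lemma:random}(\ref{item:sums}) give $\{x_1,x_2\}=\{x_3,x_4\}$. Exchanging the indices $3$ and $4$ if needed, we assume $x_1=x_3=:x$ and $x_2=x_4=:y$. The first block now reads
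\begin{equation}
\label{eq:first}
u_1-u_3=u_4-u_2 .
\end{equation}
Using this, the third block reads
\begin{equation}
\label{eq:third}
\bigl(c(x)-c(y)\bigr)\circ(u_1-u_3)=v_3+v_4-v_1-v_2 .
\end{equation}
If $x=y$, then~\eqref{eq:first} and~\eqref{eq:third} say that $a_1+a_2=a_3+a_4$, so $\{a_1,a_2\}=\{a_3,a_4\}$ because $A$ is a Sidon set. If $x\neq y$, then~\eqref{eq:third} and Lemma~\ref{lemma:random}(\ref{item:shear}) force $a_1=a_3$. Then the first summands on the two sides agree, and hence so do the second ones. In both cases the two pairs of points of $A'$ coincide.

\item \emph{$A'$ is well-separated.}
The $u$-halves of two distinct points $\Phi(x,a)$ and $\Phi(y,b)$ differ by
\[
(\delta,\ \delta+x'-y'),\qquad\text{where }\ \delta:=u(a)+t(x)-u(b)-t(y).
\]
We need $g$ nonzero entries in this vector. If $x=y$, then $a\ne b$ and the vector equals $(\delta,\delta)$ with $\delta=u(a)-u(b)$, which has at least $g/2$ nonzero entries. If $x\ne y$, then $\delta$ has at least $g/2$ entries of absolute value $2$ or more, by Lemma~\ref{lemma:random}(\ref{item:far}). These entries remain nonzero after adding $x'-y'\in\{-1,0,1\}^g$.\qedhere
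\end{itemize}
\end{proof}

\subsection{Bounding the size}
\label{sec:bound}

Let $A_0:=T$, and let $A_{j+1}$ be obtained from $A_j$ by Proposition~\ref{prop:doubling}, with $g=2^j$. Then $A_j$ is a maximal dps set in dimension $2^{j+1}$. By~\eqref{eq:phi}, all its coordinates are nonnegative.

\begin{lemma}
\label{lemma:size}
For every $j\ge1$, the size of $A_j$ is at most $2N^2\,j\,2^j$.
\end{lemma}

\begin{proof}
Let $R_j$ be the largest entry in the $u$-half of a point of $A_j$, and let $S_j$ be the size of $A_j$. We have $R_0=7$ and $S_0=9$. The first two blocks of~\eqref{eq:phi} give $R_{j+1}\le R_j+N$. Hence
\[
R_j\le (j+1)N .
\]
The coordinate sum of $\Phi(x,a)$ exceeds that of $a$ by the coordinate sum of the four vectors
\[
t(x),\qquad u+t(x)+x',\qquad c(x)\circ u,\qquad x''.
\]
Each of them has $2^j$ entries, bounded respectively by $N$, $R_j+N$, $NR_j$ and $1$. Therefore
\[
S_{j+1}-S_j\le 2^j\bigl((N+1)R_j+2N+1\bigr)\le 2N^2\,(j+1)\,2^j .
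\]
Since $\sum_{i=0}^{j-1}(i+1)2^i=(j-1)2^j+1$, for $j\ge1$ we get
\[
S_j\le 9+2N^2\bigl((j-1)2^j+1\bigr)\le 2N^2\,j\,2^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The lower bound is in Lemma~\ref{lemma:parity}, and for $n=2$ the upper bound follows from Example~\ref{ex:triangle}. Let $n\ge3$, choose $j\ge1$ with $2^j<n\le2^{j+1}$, and put $m:=2^{j+1}-n<2^j$.

The points of $A_j$ are the $\Phi(x,a)$ with $x\in\{0,1\}^{2^j}$ and $a\in A_{j-1}$. Keep only those for which $m$ prescribed entries of $x$ vanish. There are $2^n$ of them. By~\eqref{eq:phi}, each of the $m$ conditions says either that a coordinate of the fourth block is zero, or that a coordinate of the second block equals the corresponding one of the first block. So the points we keep are the intersection of $A_j$ with a linear subspace $L$, and they form a dps set.

Deleting these $m$ coordinates of the second and fourth blocks is a lattice isomorphism from $L\cap\Z^{2^{j+1}}$ onto $\Z^n$. It preserves nonnegativity and does not increase the coordinate sums of our points. The result is a maximal dps set in $\Z^n$, and Lemma~\ref{lemma:size} gives
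\[
s_n\le 2N^2\,j\,2^j<2^{57}\,n\log_2n.\qedhere
\]
\end{proof}

\section{Saturated dps polytopes that are not maximal}
\label{sec:saturated}

For a convex body $K\subset\R^n$ and $f\in\Z^n$, let $w(K,f)$ be the length of the interval $\{\langle f,y\rangle:y\in K\}$. The \emph{lattice width} of $K$ is the minimum of $w(K,f)$ over nonzero $f$. We use Khinchine's flatness theorem (see~\cite{KannanLovasz}): \emph{there is a constant $\omega_n$ such that every convex body in $\R^n$ of lattice width greater than $\omega_n$ contains a lattice point}.

Applying this to the bodies $(K-z)/3$, for $z\in\{0,1,2\}^n$, shows that a body $K$ of lattice width greater than $3\omega_n$ contains at least $3^n$ lattice points.

\begin{lemma}
\label{lemma:generic}
Let $n\ge2$ and let $D$ and $F$ be finite subsets of $\Z^n\setminus\{0\}$. There is an $M\in\GL_n(\Z)$ with $MD\cap D=\emptyset$ and $M^{\top}F\cap F=\emptyset$.
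\end{lemma}

\begin{proof}
Let $M_0\in\GL_n(\Z)$ be the companion matrix of $z^n-z-1$. We claim that no eigenvalue $z$ of $M_0$ has $|z|=1$. Otherwise $|z+1|=1$ too, so $z$ is a primitive cube root of unity. Then $z^n=z+1=-z^2$, which is impossible because $-1$ is not a power of $z$.

Hence no positive power of $M_0$ or of $M_0^{\top}$ fixes a nonzero vector. So, for nonzero vectors $y$ and $y'$, at most one exponent $k$ satisfies $M_0^ky=y'$, and the same holds for the transpose. All but finitely many powers of $M_0$ then have the required properties.
\end{proof}

\begin{proposition}
\label{prop:saturated}
Let $Q\subset\R^n$ be a saturated dps $n$-polytope with $\ell$ lattice points, where $n\ge2$. Then there is a saturated dps $(n+1)$-polytope with $2\ell$ lattice points.
\end{proposition}

\begin{proof}
Let $A=Q\cap\Z^n$. Take $M$ as in Lemma~\ref{lemma:generic} for the sets
\[
D:=(A-A)\setminus\{0\},\qquad F:=\{f\in\Z^n\setminus\{0\}:\ w(Q,f)\le12\,\omega_n\}.
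\]
The set $F$ is finite because $Q$ is full-dimensional. Let
\[
P:=\conv\bigl((Q\times\{0\})\cup(MQ\times\{1\})\bigr).
\]
By Lemma~\ref{lemma:cube}, the lattice points of $P$ are $(A\times\{0\})\cup(MA\times\{1\})$.

As in~\cite{CLR}, the polytope $P$ is dps. Indeed, pair-sums with last coordinate $0$ or $2$ are distinct because $A$ is a Sidon set. For those with last coordinate $1$, an equality $a+Mb=a'+Mb'$ gives $a-a'=M(b'-b)$. Since $MD\cap D=\emptyset$, this forces $a=a'$ and $b=b'$.

For every nonzero $f\in\Z^n$, at least one of $f$ and $M^\top f$ lies outside $F$. Hence
\[
w(Q+MQ,f)=w(Q,f)+w(Q,M^\top f)>12\,\omega_n .
\]
It follows that every translate of $K:=\frac14(Q+MQ)$ contains at least $3^n$ lattice points.

Suppose that a dps polytope $P'$ properly contains $P$, and let $(y,h)$ be a lattice point of $P'$ outside $P$. There are three cases.

\begin{itemize}
\item If $h=0$, then $\conv(Q\cup\{y\})$ is a dps polytope that properly contains $Q$, a contradiction. If $h=1$, the same argument applies to $MQ$, which is also saturated.

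\item If $h\ge2$, then the slice of $P'$ at height $1$ contains $MQ$ and $(1-\frac1h)Q+\frac1hy$. The latter contains a translate of $\frac12Q$. By convexity, the slice contains a translate of $\frac12MQ+\frac14Q$, and hence a translate of $K$. So its lattice points form a dps set in $\Z^n$ with at least $3^n$ elements, contrary to Lemma~\ref{lemma:parity}.

\item If $h\le-1$, then the slice at height $0$ contains $Q$ and a translate of $\frac12MQ$. Again it contains a translate of $K$, which gives the same contradiction.
\end{itemize}
Hence $P$ is saturated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturated}]
By~\cite[Section~5.6]{enumeration}, there are dps $3$-polytopes that are not contained in any dps polytope with $8$ lattice points. Take one of them and, among the dps polytopes in $\R^3$ that contain it, choose one with the most lattice points. This polytope is saturated and has at most $7$ lattice points. Now apply Proposition~\ref{prop:saturated} $n-3$ times.
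\end{proof}

\section{Sums of squares with a unique representation}
\label{sec:sos}

The link between dps polytopes and sums of squares is from~\cite{CLR}. We include the short argument. It uses the following fact, due to Reznick~\cite{Reznick}: \emph{if $f=h_1^2+\dots+h_r^2$ for real polynomials $h_i$, then the Newton polytope of each $h_i$ is contained in one half of the Newton polytope of $f$}.

\begin{proof}[Proof of Corollary~\ref{coro:sos}]
Let $P$ be a maximal dps polytope of size $s_n$, let $A=P\cap\Z^n$, and let
\[
f:=\sum_{a\in A}X^{2a}\in\R[X_1,\dots,X_n].
\]
Its Newton polytope is $2P$. Its degree is $2s_n$, which is $O(n\log n)$ by Theorem~\ref{thm:size}.

Suppose that $f=h_1^2+\dots+h_r^2$. By the fact above, there are vectors $\gamma_a\in\R^r$ such that
\[
(h_1,\dots,h_r)=\sum_{a\in A}\gamma_aX^a .
\]
Since $A$ is a Sidon set, the coefficient of $X^{2a}$ in $\sum_ih_i^2$ is $\|\gamma_a\|^2$, and for $a\ne b$ the coefficient of $X^{a+b}$ is $2\langle\gamma_a,\gamma_b\rangle$. Comparing with $f$, the $2^n$ vectors $\gamma_a$ are orthonormal. Hence $r\ge2^n$, and an orthogonal transformation of $\R^r$ takes $(h_1,\dots,h_r)$ to the list of monomials $X^a$, $a\in A$, followed by zeros.
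\end{proof}

\end{document}
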